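# The Power of d Choices in Paging: The Competitive Ratio of Sampled LRU

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a cache of $k$ pages which, at each fault, samples $d$ cached pages uniformly at random and evicts the least recently used one among them. This policy interpolates between random eviction ($d=1$) and LRU ($d=k$), both of which have competitive ratio $k$. We prove that its competitive ratio against an oblivious adversary is $d+k/d+O(\log k)$. Thus about $\sqrt k$ samples give ratio $(2+o(1))\sqrt k$, and for $d=o(\sqrt k)$ no other way of choosing from the sample is asymptotically better, even with knowledge of all future requests. We further determine the ratio, up to absolute constants, when $M$ candidates are retained between evictions and the offline cache has any size $h\le k$. For $h=k$ it is of order $\min\{k,d(M+1)\}+k/d$.

## 1. Introduction

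In this paper we determine the worst-case performance of cache eviction by random sampling. Exact LRU maintains an ordered list that is updated at every request. A cheaper alternative is to store a timestamp with each page and to compare only a few random pages when space is needed. Psounis and Prabhakar [8] studied this scheme together with a pool of candidates carried over between evictions. A version of it is the approximate LRU policy of Redis [11], and sampling underlies other policies such as hyperbolic caching [3]. It is the caching counterpart of the power-of-$d$ rule for load balancing [2].

The classical theory covers the two extreme sample sizes. Sleator and Tarjan [12] proved that LRU has competitive ratio $k/(k-h+1)$ against an offline cache of size $h$, and that no deterministic policy does better. Random eviction has ratio $k$ for $h=k$ [9]. Randomized policies that track phases or work functions achieve $O(\log k)$, and the optimum is the harmonic number $H_k$ [1, 4, 7]; see [14] for $h<k$.

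Work on intermediate sample sizes has concerned the accuracy with which the sample finds an old page [8], miss-ratio modeling [13], and experiments [5]. The closest worst-case result that we know of is by Reineke and Salinger [10]. They study a different randomization of LRU, with harmonic eviction probabilities, and prove that it is $k$-competitive even against an adaptive online adversary. To our knowledge, the competitive ratio of sampled LRU has not been determined for $1<d<k$, and no bound of order $o(k)$ was known.

We find this ratio up to an additive $O(\log k)$ for every $d$. We also find its order for every combination of sample size, pool size and offline cache size. Sampling turns out to improve polynomially on the policy that it is meant to approximate.

The proofs use three familiar tools: potential functions [12], marking phases [4], and chains of successive evictions [6]. The main new ingredient is a pairing of the online and offline caches whose potential depends on both the past and the future order of requests.

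The paper is organized as follows. Section 2 describes the model and states the results. Section 3 constructs the pairing. Section 4 contains the proofs for equal cache sizes, and Section 5 those for a pool and a smaller offline cache. Section 6 concludes.

**Notation.** We write $H_u=\sum_{i\le u}1/i$ and $a\wedge b=\min\{a,b\}$. One page is *older* than another if its last request is earlier. The *rank* of a cached page is its position in this order, with rank 1 for the oldest.

## 2. Model description and main results

### 2.1 Model description

A cache of size $k\ge2$ starts empty and serves a request sequence $\sigma$ that is fixed in advance. A request for a page outside the cache is a *fault*. The page is then loaded, and if the cache is full, another page, the *victim*, is evicted.

Fix $d\ge1$ and $M\ge0$ with $d+M\le k$. The policy LRU($d,M$) keeps a *pool* of $M$ cached pages, chosen arbitrarily when the cache first fills. At each later fault it proceeds as follows.

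1. Draw a *fresh sample* of $d$ pages uniformly without replacement from the cached pages outside the pool.
2. Evict the oldest of the $d+M$ candidates in the pool and the sample.
3. Keep the next $M$ oldest candidates as the new pool.

This is the scheme of [8] with recency as the measure of usefulness. We write LRU($d$) for LRU($d,0$).

Let $\mathrm{ALG}(\sigma)$ be the number of faults of the policy, and $\mathrm{OPT}_h(\sigma)$ the minimum number of faults with a cache of size $h\le k$. The competitive ratio $c_{k,h}(d,M)$ is the infimum of all $c$ for which there is a constant $b$ with
$$\mathbb E\,\mathrm{ALG}(\sigma)\le c\,\mathrm{OPT}_h(\sigma)+b\qquad\text{for all }\sigma .$$

### 2.2 Results for equal cache sizes

**Theorem 2.1 (Competitive ratio of LRU($d$)).** *For all $1\le d\le k$,*
$$d+\frac kd-1\;\le\;c_{k,k}(d,0)\;\le\;d+\frac kd+1+2\ln k .$$

Since $d+k/d\ge2\sqrt k$, the two bounds are asymptotically equal, uniformly in $d$. The best ratio is $(2+o(1))\sqrt k$, attained for $d\sim\sqrt k$.

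Informally, the two terms reflect two different weaknesses. A loop over $k+1$ pages returns to a victim after about $k/d$ requests, which causes about $d$ faults per round. A page that is no longer needed stays cached until it is sampled, which takes about $k/d$ faults.

When the sample size is binomial, our upper and lower bounds coincide.

**Theorem 2.2 (Exact ratio for independent sampling).** *Let $0<q\le1$. Suppose that each cached page enters the sample independently with probability $q$, that an empty sample is redrawn, and that the oldest sampled page is evicted. For $h=k$ the competitive ratio equals*
$$\big(1-(1-q)^k\big)\Big(\frac1q+\sum_{u=2}^k\frac{q}{1-(1-q)^u}\Big).$$

### 2.3 Results with a pool and a smaller offline cache

Define
$$\Delta=k-h+1,\qquad \rho=\frac k\Delta,\qquad \theta=\min\Big\{\rho,\;d\Big(1+\frac M\Delta\Big)\Big\}.$$
Thus $\rho$ is the ratio of exact LRU.

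**Theorem 2.3 (Competitive ratio of LRU($d,M$)).** *For all $1\le h\le k$, $d\ge1$ and $0\le M\le k-d$,*
$$\frac1{20}\Big(\theta+\frac\rho d\Big)\;\le\;c_{k,h}(d,M)\;\le\;1100\Big(\theta+\frac\rho d\Big).$$

We have not optimized the constants. Without a pool, $d\approx\sqrt\rho$ lowers the ratio from $\rho$ to order $\sqrt\rho$. For $h=k$, the best choice of $d$ gives order $\sqrt{k(M+1)}$. A pool therefore never improves the order of the ratio, and it can make it worse.

The term $\rho/d$ is a limitation of sampling itself. A *sampling rule* draws fresh samples as above, but may use the entire past to choose the victim and the next pool from the candidates.

**Theorem 2.4 (Lower bound for all sampling rules).** *Every sampling rule has competitive ratio at least*
$$\Big(1-\frac Mh\Big)\frac{k-M}{d\Delta}.$$
*For $M=0$ this bound is $\rho/d$, and it holds even if the rule knows $\sigma$ in advance.*

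Together with Theorem 2.1, this shows that for $h=k$ and $d=o(\sqrt k)$, LRU($d$) is asymptotically optimal among sampling rules without a pool.

### 2.4 Proof strategy

Without a pool, the ranks of successive victims are independent and identically distributed. We pair each page held only by the offline cache with a page held only by the online cache. We then count the shared pages that are older than the latter and are next requested after the former. Because $\sigma$ does not depend on the samples, a rearrangement inequality shows that this count falls fast enough at each fault. A random walk on $\{0,\dots,k\}$ gives the lower bound.

A pool makes successive victims dependent. For Theorem 2.3 we therefore divide each marking phase into short epochs, and show that an epoch can contain only a limited number of evictions of pages that are not needed soon.

## 3. Coupling with the offline cache

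Throughout Sections 3 and 4, $h=k$. We consider any policy whose victim has rank $R$, drawn independently at each eviction, where
$$\mathbb P(R=r)=p_r,\qquad p_1\ge p_2\ge\dots\ge p_k .$$
We call this a *rank policy* and set $p_r=0$ for $r>k$.

Fix a nondecreasing function $F$ on $\{0,\dots,k\}$ with $F(0)=0$ that is concave on $\{1,\dots,k\}$.

### 3.1 Pairing and pathwise inequalities

Fix $\sigma$ and an optimal offline schedule that evicts only at a fault with a full cache. We start when both caches first fill. At that time they hold the same pages.

Call a page *shared* if it is in both caches, *missing* if it is only in the offline cache, and *surplus* if it is only in the online cache. The numbers of missing and surplus pages are equal. Ages and ranks refer to the online cache.

Let $N(y)$ be the index of the first request for $y$ that the online policy has not yet served. For this definition only, append one request for every page to $\sigma$, so that the values $N(y)$ are finite and distinct. For $x$ missing and $z$ surplus, define
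$$U(x,z)=1+\#\{y\text{ shared}:\ y\text{ is older than }z,\ N(y)>N(x)\}\in\{1,\dots,k\}.$$
The potential is
$$\Phi=\min_\pi\sum_{x\text{ missing}}F\big(U(x,\pi(x))\big),$$
where $\pi$ ranges over the bijections from missing pages to surplus pages.

If the online policy has a hit, we treat the request as a single step. If it faults, we use two steps: first the offline schedule serves the request, and then the online policy does.

**Lemma 3.1.**

*(i) If $x$ is missing and $z$ is surplus both before and after a step, then $U(x,z)$ does not increase in that step.*

*(ii) A step other than an online fault increases $\Phi$ by at most $F(k)$ if it contains an offline fault, and does not increase $\Phi$ otherwise.*

*Proof.* (i) Consider a page counted in $U(x,z)$ after the step. It is not the requested page, which is either outside the online cache or its youngest page. Only the requested page can enter a cache or change its value of $N$. Hence the page was also counted before the step.

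(ii) Without an offline fault, the sets of missing and surplus pages do not change, and (i) applies. Otherwise the offline schedule loads some $y$ and evicts some $e$. Either $y$ becomes missing, or it ceases to be surplus. Either $e$ becomes surplus, or it ceases to be missing.

Delete the pairs containing $y$ or $e$ from an optimal pairing. In each of the four cases, at most one missing page and one surplus page are left without partners. Pairing them costs at most $F(k)$, and (i) applies to all other pairs. ∎

Now consider an online fault on $x$. The offline schedule has already served this request, so $x$ is missing. Let $z$ be its partner in an optimal pairing, and put $u=U(x,z)$. Since $N(x)$ is the current index, exactly $u-1$ shared pages are older than $z$. Write
$$s_i=F(u)-F(u-i),\qquad 0\le i\le u-1 .$$

**Lemma 3.2.** *At this fault, $\Phi$ decreases by at least*

*(a) $s_i$, if the victim is the shared page with the $i$-th earliest next request among those older than $z$;*

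*(b) $s_j+F(1)$, if the victim is $z$ or an older surplus page, and exactly $j$ shared pages are older than the victim;*

*(c) $0$, if the victim is younger than $z$.*

*Proof.* Let $y$ be the victim. By Lemma 3.1(i), pairs that we leave unchanged do not become more expensive.

Suppose that $y$ is shared. It becomes missing, and we replace $(x,z)$ by $(y,z)$. In case (a), the new value of $U$ is $u-i$. If $y$ is younger than $z$, the new value is at most $u$.

If $y=z$, we delete $(x,z)$. The decrease is at least $F(u)=s_{u-1}+F(1)$, as required in (b).

Finally, let $y\ne z$ be surplus, with partner $x'$. Replace $(x,z)$ and $(x',y)$ by $(x',z)$. In terms of values before the fault, the decrease is at least
$$F(u)-\big[F(U(x',z))-F(U(x',y))\big].$$
If $y$ is younger than $z$, the bracket is nonpositive. Otherwise, exactly $u-1-j$ shared pages lie between $y$ and $z$ in age, so
$$U(x',z)\le U(x',y)+u-1-j .$$
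By monotonicity and concavity, the bracket is at most $F(u-j)-F(1)$. This gives (b). ∎

### 3.2 The drift inequality

**Proposition 3.3.** *Suppose that for all $0\le j<u\le k$,*
$$\sum_{r=1}^up_r\big(F(u)-F(u-r\wedge j)\big)+p_{j+1}F(1)\ge1. \tag{1}$$
*Then the rank policy has competitive ratio at most $F(k)$.*

Here $u-r\wedge j$ means $u-(r\wedge j)$.

*Proof.* Consider an online fault as in Lemma 3.2. Let $n\ge u$ be the rank of $z$, and let $j+1$ be the rank of the oldest surplus page. Then $j\le u-1$.

Assign a number $w_r$ to each rank $r\le n$. A shared page receives its number $s_i$ from Lemma 3.2(a), and every surplus page receives $s_j$. Each surplus page has at least $j$ older shared pages. Lemma 3.2 therefore bounds the expected decrease of $\Phi$ from below by
$$\sum_{r=1}^np_rw_r+p_{j+1}F(1).$$

The $r$-th smallest of $w_1,\dots,w_n$ is at least $s_{r\wedge j}$. Since $p$ is nonincreasing, the rearrangement inequality gives
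$$\sum_{r=1}^np_rw_r\ge\sum_{r=1}^up_rs_{r\wedge j}.$$
By (1), each online fault decreases $\Phi$ by at least one in conditional expectation.

Initially $\Phi=0$, and always $\Phi\ge0$. With Lemma 3.1(ii), this yields $\mathbb E\,\mathrm{ALG}\le k+F(k)\,\mathrm{OPT}_k$. ∎

## 4. Proofs for equal cache sizes

### 4.1 A random walk lower bound

Consider a walk on $\{0,\dots,k\}$ which, in state $u$, draws $R$ and moves to $u-R$ if $R\le u$. Otherwise it stays at $u$. Let $f(u)$ be the expected number of draws needed to reach $0$ from $u$. Then $f(0)=0$, and
$$\sum_{r=1}^up_r\big(f(u)-f(u-r)\big)=1,\qquad 1\le u\le k. \tag{2}$$

**Proposition 4.1.** *Every rank policy has competitive ratio at least $f(k)$.*

*Proof.* We use $k+1$ pages and first request $k$ of them. Fix an integer $T$. At the start of each subsequent round, label the pages $x,y_1,\dots,y_k$ from least to most recently requested. The round consists of blocks $i=0,\dots,k-1$. Block $i$ makes $T$ passes through the list
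$$y_i,\ y_{i-1},\ \dots,\ y_1,\ x .$$
The page $y_k$ is not requested, and it becomes the page $x$ of the next round. By evicting $y_k$ at the first request, the offline schedule has one fault per round.

As long as $y_k$ is in the online cache, every pass of the last block contains a fault. Each such fault evicts $y_k$ with probability $p_1$. Hence every round starts with $x$ absent with probability at least $1-(1-p_1)^T$.

Suppose that a round starts in this way. Use the ranks of its successive victims, extended by independent draws, to drive the walk from $k$. Let $\tau$ be the time at which the walk reaches $0$.

At a fault in block $i$, the pages $y_{i+1},\dots,y_k$ have ranks $1,\dots,u$, where $u=k-i$. There are three possibilities.

- If $R>u$, the victim belongs to the list of the block. The next fault occurs in the same pass or the next one.
- If $R<u$, the victim is $y_{i+R}$. The next fault opens block $i+R$.
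- If $R=u$, the victim is $y_k$. The round has no further faults.

If $\tau\le T$, no block runs out of passes, and the round has exactly $\tau$ faults. The expected number of faults per round is thus at least
$$\big(1-(1-p_1)^T\big)\,\mathbb E[\tau;\ \tau\le T].$$
This tends to $f(k)$ as $T\to\infty$. ∎

### 4.2 Fixed sample size

**Lemma 4.2.** *Let $\mu=\mathbb ER$, and suppose that*
$$p_1p_{j+r}\le p_{j+1}p_r\qquad\text{for all }j\ge0,\ r\ge1. \tag{3}$$
*Put $C=(1-p_1)/(p_1\mu)$. Then (1) holds for*
$$F(u)=\frac1{p_1}+\frac{u-1}\mu+C(H_u-1),\qquad 1\le u\le k .$$

*Proof.* This function is nondecreasing and concave. Fix $0\le j<u$. By (3),
$$\mathbb E(R-j)^+=\sum_{r\ge1}rp_{j+r}\le\frac{\mu p_{j+1}}{p_1},\qquad
\mathbb P(R>u)=\sum_{r\ge2}p_{u-1+r}\le C\mu p_u .$$
The linear part of $F$ therefore contributes
$$\frac1\mu\sum_{r=1}^up_r(r\wedge j)=\frac{\mu-\mathbb E(R-j)^+-j\,\mathbb P(R>u)}\mu\ge1-\frac{p_{j+1}}{p_1}-Cjp_u$$
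to the sum in (1). The harmonic part contributes at least
$$Cp_u\sum_{r=1}^u\big(H_u-H_{u-r\wedge j}\big)=Cp_u\sum_{i=u-j+1}^u\frac1i\cdot i=Cjp_u .$$
Adding $p_{j+1}F(1)=p_{j+1}/p_1$ proves (1). ∎

*Proof of Theorem 2.1.* LRU($d$) is the rank policy with
$$p_r=\binom{k-r}{d-1}\Big/\binom kd,\qquad p_1=\frac dk,\qquad\mu=\frac{k+1}{d+1}.$$
For $1\le r<k$,
$$p_r-p_{r+1}=p_r\,\frac{d-1}{k-r},\qquad\mathbb P(R\ge r)=p_r\,\frac{k-r+1}d. \tag{4}$$

By (4), the ratios $p_{r+1}/p_r$ are nonincreasing on the support of $p$, which implies (3). Moreover $C\le(d+1)/d\le2$. Proposition 3.3 and Lemma 4.2 give
$$c_{k,k}(d,0)\le\frac kd+\frac{(k-1)(d+1)}{k+1}+2(H_k-1)\le\frac kd+d+1+2\ln k .$$

For the lower bound, let $\gamma=(d-1)/(k-1)$. Set $G(0)=0$ and $G(u)=k/d+\gamma(u-1)$ for $u\ge1$. Since $(k-i+1)(k-i)\le k(k-1)$, it follows from (4) that
$$\gamma\,\mathbb P(R\ge i)\le\frac{p_i-p_{i+1}}{p_1},\qquad1\le i<k .$$
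Consequently,
$$\sum_{r=1}^up_r\big(G(u)-G(u-r)\big)\le\gamma\sum_{i=1}^{u-1}\mathbb P(R\ge i)+\frac{p_u}{p_1}\le1 .$$
Comparison with (2) and induction on $u$ give $G\le f$. By Proposition 4.1, the ratio is at least $G(k)=k/d+d-1$. ∎

### 4.3 Independent sampling

*Proof of Theorem 2.2.* Put $a=1-q$ and $Z=1-a^k$. Then $p_r=qa^{r-1}/Z$ for $r\le k$, and (2) becomes
$$(1-a^u)f(u)=Z+q\sum_{r=1}^ua^{r-1}f(u-r).$$
Thus $f(1)=Z/q$. For $u\ge2$, subtracting $a$ times the equation for $u-1$ gives
$$f(u)-f(u-1)=\frac{Zq}{1-a^u}.$$
Hence $f$ is increasing, it is concave on $\{1,\dots,k\}$, and $f(k)$ is the stated expression.

Take $F=f$. Using (2) and the identity $p_{j+r}=p_{j+1}p_r/p_1$ for $j+r\le k$, the left side of (1) equals
$$1-\frac{p_{j+1}}{p_1}\sum_{r=1}^{u-j}p_r\big(f(u-j)-f(u-j-r)\big)+\frac{p_{j+1}}{p_1}=1 .$$
Propositions 3.3 and 4.1 complete the proof. ∎

## 5. Proofs with a pool and a smaller offline cache

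Let $\lambda=(k-M)/d\ge1$. Each cached page outside the pool enters the fresh sample with probability $1/\lambda$. Note that $\lambda/\Delta\le\rho/d$.

At every eviction under LRU($d,M$), conditionally on the past,
$$\mathbb P(\text{the victim is among the }u\text{ oldest pages})\ge\tfrac12\min\{1,u/\lambda\}. \tag{5}$$
Indeed, the event is certain if one of these pages is in the pool. Otherwise, the sample misses all of them with probability at most $e^{-u/\lambda}$.

We will repeatedly use the following consequence of summing conditional probabilities. If each fault in an adapted collection is a success with conditional probability at least $\varepsilon$, then the expected size of the collection is at most $1/\varepsilon$ times the expected number of successes.

### 5.1 The upper bound

Put $\kappa=\lceil(h+k)/2\rceil$. Divide $\sigma$ greedily into maximal *phases* with $\kappa$ distinct pages. We may complete the last phase, at an extra offline cost of at most $k$.

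Let $P_i$ be the set of pages in phase $i$. For $i\ge2$, put
$$n_i=|P_i\setminus P_{i-1}|=|P_{i-1}\setminus P_i|\ge1,\qquad m_i=n_i+\Delta .$$
In phases $i-1$ and $i$ together, the offline schedule has at least $\kappa+n_i-h\ge m_i/2$ faults. Hence
$$\sum_{i\ge2}m_i\le4\,\mathrm{OPT}_h. \tag{6}$$
At most $k$ online faults involve no eviction, and we disregard them. In particular, we disregard phase 1.

During phase $i$, a cached page is *unmarked* if it has not yet been requested in this phase. It is *obsolete* if, in addition, it is not in $P_{i-1}$. Let $u$ be the number of unmarked pages. These are the $u$ oldest pages in the cache, and the obsolete pages are the oldest among them. Both counts are nonincreasing during the phase.

At a fault, at most $\kappa-1$ pages of $P_i$ are cached. Therefore
$$u\ge k-\kappa+1\ge\Delta/2. \tag{7}$$

We divide each phase into three stages, some of which may be empty. Stage 0 lasts until just before the first eviction at which fewer than $\Delta$ obsolete pages are cached. Stage 1 then lasts as long as $u>\lambda/2$. Stage 2 is the remainder.

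**Lemma 5.1.** *The expected number of faults in stage 0, summed over all phases, is at most $2(1+\rho/d)\sum_{i\ge2}m_i$.*

*Proof.* By (5), each such fault evicts an obsolete page with probability at least $\frac12\min\{1,\Delta/\lambda\}$. If the last request for an obsolete victim $y$ was in phase $j$, then $y\in P_j\setminus P_{j+1}$. Each pair $(y,j)$ arises at most once. So there are at most $\sum_in_i$ obsolete victims in total. ∎

Now fix a phase $i$, and write $m=m_i$.

**Lemma 5.2.** *Consider any interval of the phase after stage 0. Among the pages that are not requested in this interval, at most $m$ are evicted in it.*

*Proof.* A cached page outside $P_i$ is either obsolete or belongs to $P_{i-1}\setminus P_i$. After stage 0 there are at most $m$ such pages. The cache is full and $|P_i|\le k$, so at most $m$ pages of $P_i$ are absent.

A fault reduces the number of absent pages of $P_i$ by one if its victim is outside $P_i$, and leaves it unchanged otherwise. Suppose that $e$ of the victims in question are outside $P_i$ and $e'$ are inside. At the end of the interval, the number of absent pages of $P_i$ is at most $m-e$ and at least $e'$. Hence $e+e'\le m$. ∎

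In the next two proofs we order the unmarked pages by the time of their next request. Pages that are never requested again come last, in a fixed order.

**Lemma 5.3.** *The expected number of faults in stage 1 is at most $256\,m\theta$.*

*Proof.* By (5), each fault evicts an unmarked page with probability at least $1/4$. The expected number of faults is therefore at most $4k$. We claim that it is also at most $256\,d(m+M)$. Since $m\ge\Delta$, these two bounds prove the lemma.

If $M>k/2$, then $4k<8M$. If $M\le k/2$ and $\lambda<16$, then $4k\le8d\lambda<128d$. So assume $M\le k/2$ and $\lambda\ge16$, and put $a=\lceil\lambda/16\rceil\le\lambda/8$.

Divide the stage into epochs. At the start of an epoch, call the first $a$ unmarked pages *early* and the others *late*. The epoch ends when all early pages have been requested, or when the stage ends. Every epoch except the last lowers $u$ by at least $a$. There are thus at most $\lceil k/a\rceil\le32d$ epochs.

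Condition on the history up to the start of an epoch, and let $L$ be its number of faults. The expected number of unmarked victims is at least $\mathbb EL/4$. No late page is requested in the epoch, so Lemma 5.2 allows at most $m$ late victims.

An early victim was either in the pool at the start of the epoch or drawn in one of its fresh samples. A fresh sample contains at most $a/\lambda\le1/8$ early pages in expectation. Hence
$$\tfrac14\mathbb EL\le m+M+\tfrac18\mathbb EL .$$
So $\mathbb EL\le8(m+M)$, and the claim follows. ∎

**Lemma 5.4.** *The expected number of faults in stage 2 is at most $65\,m\rho/d$.*

*Proof.* If the pool contains an unmarked page, the victim is unmarked. There are at most $\lambda/2$ faults of this kind, since $u\le\lambda/2$. Call the other faults *ordinary*.

Start an epoch just before a fault, and let $V$ be the current value of $u$. End it with the first request after which $u\le3V/4$, or at the end of the phase. The next epoch starts just before the next fault.

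Call the first $\lfloor V/4\rfloor$ unmarked pages early and the others late. A request for a late page ends the epoch. Applying Lemma 5.2 to the epoch without its last request shows that there are at most $m+1$ late victims.

At each fault in the epoch, more than $V/2$ late pages are still cached and unmarked. At an ordinary fault, any given one of them is the only unmarked page in the fresh sample with probability at least
$$\frac1\lambda\Big(1-\frac{(u-1)(d-1)}{k-M-1}\Big)\ge\frac1\lambda\Big(1-\frac u\lambda\Big)\ge\frac1{2\lambda}.$$
In that event it is the victim. These events are disjoint, so an ordinary fault has a late victim with probability at least $V/(4\lambda)$. Given its past, the epoch therefore has at most $4\lambda(m+1)/V$ ordinary faults in expectation.

Successive values of $V$ decrease by a factor of at least $4/3$. By (7), they are all at least $\Delta/2$. Their reciprocals thus sum to at most $8/\Delta$. The expected total is at most
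$$\frac\lambda2+\frac{32\lambda(m+1)}\Delta\le\frac{65\,m\rho}d. \qquad ∎$$

*Proof of the upper bound in Theorem 2.3.* Combine (6) with Lemmas 5.1, 5.3 and 5.4. Since $\theta\ge1$,
$$c_{k,h}(d,M)\le4\Big(256\,\theta+67\,\frac\rho d+2\Big)\le1100\Big(\theta+\frac\rho d\Big). \qquad ∎$$

### 5.2 The lower bounds

*Proof of Theorem 2.4.* Request $k$ distinct pages, and let $W_0$ consist of the last $h$ of them. For $i=1,\dots,n$, obtain $W_i$ from $W_{i-1}$ by retiring a uniformly chosen page and adding a page that has never been requested. Round $i$ makes $n^2$ passes through $W_i$. The offline cost is at most $k+n$. Expectations below include the random choice of the sequence.

Call round $i$ *complete* if all of $W_i$ is cached at its end. An incomplete round has a fault in every pass. Hence
$$\mathbb P(\text{some round is incomplete})\le\mathbb E\,\mathrm{ALG}/n^2 .$$

Consider the rounds up to and including the first incomplete one, or all rounds if there is none. At each of their faults, exactly one page of the current $W_i$ is absent. Thus exactly $\Delta$ cached pages lie outside $W_i$; call them *stale*. Each complete round evicts a stale page.

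A stale victim falls into one of three classes.

- It was never in any $W_i$. There are at most $k$ such pages.
- It was in the pool when it was retired. The expected number of these is at most $nM/h$, because the retired page is chosen uniformly given the past.
- It was drawn in a fresh sample while stale. Each fault draws at most $d\Delta/(k-M)$ stale pages in expectation.

It follows that
$$n\Big(1-\frac Mh\Big)-k\le\mathbb E\,\mathrm{ALG}\,\Big(\frac{d\Delta}{k-M}+\frac1n\Big).$$
A $c$-competitive rule satisfies $\mathbb E\,\mathrm{ALG}\le c(k+n)+b$. Dividing by $n$ and letting $n\to\infty$ proves the bound. If $M=0$, the second class is empty, so the argument also applies to a rule that knows the sequence. ∎

**Lemma 5.5.** *We have $c_{k,h}(d,M)\ge\theta/4$.*

*Proof.* Request $n=k+\Delta$ pages cyclically. An offline schedule can keep $h-1$ of them permanently, and then has at most $2\Delta$ faults per cycle after the first.

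Among cached pages, the order by age is also the order of next requests. After an eviction, the victim is therefore requested before any page of the new pool, and that request is a fault. So no page is requested while it is in the pool.

After request $t\ge k$, let $\Psi_t$ be the sum of the times until the next request over the $M$ pool pages and the $\Delta$ absent pages. Then $\Psi_t\ge0$ and $\Psi_k\le n^2$. Each request lowers each of these $M+\Delta$ times by one.

At a fault, the requested page leaves the sum. The victim and the new pool are the $M+1$ oldest candidates. Their contribution is at most that of the old pool together with the oldest fresh page. Therefore
$$\Psi_t\le\Psi_{t-1}-(M+\Delta)+D_t\,\mathbf 1\{\text{request }t\text{ is a fault}\},$$
where $D_t$ is the time until the next request for the oldest fresh page.

Let $R'$ be the rank of that page among the $k-M$ cached pages outside the old pool. Then $D_t\le R'+M+\Delta-1$. Since $\mathbb ER'=(k-M+1)/(d+1)\le1+k/d$, the conditional mean of $D_t$ is at most $k/d+M+\Delta$.

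Summing over $T$ requests gives
$$(M+\Delta)T\le n^2+\mathbb E\,\mathrm{ALG}\cdot(k/d+M+\Delta).$$
Letting $T\to\infty$, we obtain
$$c_{k,h}(d,M)\ge\frac n{2\Delta}\cdot\frac{M+\Delta}{k/d+M+\Delta}\ge\frac14\min\Big\{\frac{d(M+\Delta)}\Delta,\frac k\Delta\Big\}=\frac\theta4. \qquad ∎$$

*Proof of the lower bound in Theorem 2.3.* If $M\ge k/4$ or $\Delta\ge k/4$, then $\theta\ge\rho/4$, and Lemma 5.5 gives $c_{k,h}(d,M)\ge\rho/16$. Otherwise $M/h<1/3$ and $k-M>3k/4$, so Theorem 2.4 gives $c_{k,h}(d,M)\ge\rho/(2d)$. In all cases,
$$c_{k,h}(d,M)\ge\max\Big\{\frac\theta4,\frac\rho{16d}\Big\}\ge\frac1{20}\Big(\theta+\frac\rho d\Big). \qquad ∎$$

## 6. Conclusion

We have shown that evicting the oldest of $d$ sampled pages has competitive ratio $d+k/d+O(\log k)$. We have also identified the order of the ratio for all pool sizes and offline cache sizes. In the worst case, the best sample size is of order $\sqrt k$, and measures that bring the policy closer to exact LRU eventually make it worse.

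Two refinements remain open. For a fixed sample size, we have not closed the additive $O(\log k)$ gap in Theorem 2.1. A natural question is whether the ratio equals $f(k)$, as it does for independent sampling. We have also not determined the leading constant when $M>0$ or $h<k$. Our model uses exact timestamps and uniform samples, and it does not cover the further approximations made in implementations such as Redis.
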